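\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=2.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[A short proof of stability for a Serrin-type problem]{A short proof of stability for a Serrin-type problem \\ with partial knowledge of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dipierro, Poggesi and Valdinoci proved that a domain $\Om\subset\RR^N$ is close to a ball if Serrin's overdetermined problem can be solved outside a subset $\om\Subset\Om$ of small perimeter. We give a short proof of their theorem, based on Green's formulas and elementary properties of harmonic functions.

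The proof yields a single pointwise estimate, linear in the perimeter of $\om$ in every dimension, which implies and improves their three estimates.
\end{abstract}

\keywords{Serrin's overdetermined problem, torsion function, stability, Harnack's inequality}
\subjclass[2020]{Primary 35N25, 35B35; Secondary 31B05}

\maketitle

\section{Introduction}

This note deals with the version of Serrin's problem~\cite{Se, We} introduced by Dipierro, Poggesi and Valdinoci in~\cite{DPV}, in which nothing is known about the equation in a small part of the domain. We reprove their main result by showing that the unknown part can be ``filled in'' at a small cost, and that the problem which remains has an elementary solution.

\subsection{Statement of the problem and main result}

Let $\Om\subset\RR^N$, $N\ge2$, be a bounded connected open set with boundary $\Ga$ and diameter $d$. Given an open set $\om\Subset\Om$, we write $D:=\Om\setminus\ol\om$ and denote by $\nu$ the outer unit normal of~$D$. We study solutions $u\in C^2(\ol D)$ of
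\begin{equation}\label{eq:problem}
\begin{cases}
\De u=1 & \text{in } D,\\
u=0,\quad u_\nu=c & \text{on } \Ga,\\
u\le0 & \text{on } \pa\om,
\end{cases}
\end{equation}
where $c$ is a constant. As in~\cite{DPV},
\begin{equation}\label{eq:regularity}
\text{$\Ga$ is of class $C^{2,\alpha}$ and $\pa\om$ is of class $C^1$.}
\end{equation}
This regularity does not enter our constants, and that of $\Ga$ is automatic by~\cite{Vo}, as recalled in~\cite{DPV}. The quantitative assumption is the interior sphere condition with radius $r>0$, which we need only along $\Ga$:
\begin{equation}\label{eq:sphere}
B_r\big(\xi-r\nu(\xi)\big)\subset D\qquad\text{for every }\xi\in\Ga.
\end{equation}
We use $|\cdot|$ for both volume and surface measure, and balls of nonpositive radius are empty.

\begin{thm}\label{MAIN}
Assume \eqref{eq:problem}, \eqref{eq:regularity} and~\eqref{eq:sphere}, and let $|u|+|\na u|\le K$ on $\pa\om$. Set
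\[
z:=\frac1{|D|}\left\{\int_D x\,dx-N\int_{\pa\om}u\,\nu\,dS\right\}
\qquad\text{and}\qquad
\ve:=\min\{1,|\pa\om|\}.
\]
Then
\begin{equation}\label{eq:inclusion}
B_{Nc-C\ve}(z)\subset\Om\subset B_{Nc+C\ve}(z).
\end{equation}
Moreover,
\begin{equation}\label{eq:integral}
\int_\Ga\left|\frac{|x-z|}{N}-c\right|^2dS\le C\ve^2
\qquad\text{and}\qquad
\frac{|\Om\triangle B_{Nc}(z)|}{|B_{Nc}(z)|}\le C\ve,
\end{equation}
and, if $z\in\Om$, there are $\rho_e\ge\rho_i>0$ with
\begin{equation}\label{eq:radii}
B_{\rho_i}(z)\subset\Om\subset B_{\rho_e}(z)
\qquad\text{and}\qquad
\rho_e-\rho_i\le C\ve.
\end{equation}
The constant $C$ depends only on $N$, $r$, $d$ and $K$.
\end{thm}

In~\cite[Theorem~1.1]{DPV}, the three quantities in \eqref{eq:integral} and~\eqref{eq:radii} are bounded by $C|\pa\om|$, $C|\pa\om|^{1/2}$ and $C|\pa\om|^{\tau_N/2}$, respectively. There, $\tau_2=1$, $\tau_3$ is any number in $(0,1)$, $\tau_N=2/(N-1)$ for $N\ge4$, and $C$ depends on $N$, $r$, $d$ and
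\[
\|u\|_{C^2(\pa\om)}:=\max_{\pa\om}\big(|u|+|\na u|+|\na^2u|\big).
\]
Since $\ve^2\le\ve\le|\pa\om|^{\beta}$ for every $\beta\in(0,1]$, Theorem~\ref{MAIN} contains that result in full, with the same center~$z$ and without any smallness assumption.

\medskip

The proof compares $u$ with the torsion function $v$ of the whole of $\Om$, defined by
\begin{equation}\label{eq:torsion}
\De v=1\ \text{ in }\Om,\qquad v=0\ \text{ on }\Ga.
\end{equation}
Green's representation formula gives $|v_\nu-c|\le C\ve$ on $\Ga$. It then suffices to apply the following result, which we prove from scratch.

\begin{thm}\label{MAIN-2}
Let $\Om$ be a bounded domain of class $C^{2,\alpha}$ satisfying~\eqref{eq:sphere} with $D=\Om$. Let $v$ solve~\eqref{eq:torsion} and let $y\in\Om$ be a global minimum point of $v$. Given $c\in\RR$, set $\eta:=\max_\Ga|v_\nu-c|$. Then
\[
B_{Nc-C\eta}(y)\subset\Om\subset B_{Nc+C\eta}(y),
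\]
where $C$ depends only on $N$, $r$ and $d$.
\end{thm}

\subsection{Comments on the proof and on earlier work}

In~\cite{DPV}, as in~\cite{MP1, MP2}, an integral identity controls the Hessian of a harmonic function $h$, whose oscillation on $\Ga$ measures how far $\Ga$ is from a sphere. This control degenerates at the boundary. To reach $\Ga$, the proof in~\cite{DPV} relies on weighted Hardy--Poincar\'e inequalities, on Sobolev and interpolation inequalities that change with the dimension, and on a lemma from~\cite{Fe} for the asymmetry.

We need none of these tools, because we use the Hessian bound only at a fixed distance $t$ from $\Ga$, where the mean value property suffices. The remaining layer is crossed at just {\em two points}, those of $\Ga$ nearest to and farthest from~$y$. At these points the normal is radial, so the difference of the two values of $h_\nu$ is controlled by $\eta$ and by the oscillation of $h$ itself. Harnack's inequality multiplies this difference by $t$, and so the oscillation can be absorbed. This is the main new step.

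\medskip

Several other ingredients are borrowed. The function $h$, the choice of $y$ and the identities in Lemma~\ref{lem:identities} come from Magnanini and Poggesi~\cite{MP1, MP2}, who build on~\cite{We, PS}. The comparison with paraboloids in Section~\ref{sec:notation} is used in the same way in~\cite{MP1, DPV}. The idea of reducing a perturbed overdetermined problem to the stability of the classical one appears in the work of Cavallina, Poggesi and Yachimura~\cite{CPY} on two-phase conductors. Parallel sets, Harnack's inequality and Hopf's lemma are familiar from the quantitative method of moving planes~\cite{ABR, CMV}, and an approach to Serrin's theorem through a nearby parallel surface is discussed in~\cite{CM}.

As for Theorem~\ref{MAIN-2}, the estimates for the radii in~\cite{ABR, BNST, CMV, MP1, MP2, MP3} involve various norms of $v_\nu-c$ and are not linear in high dimension. Linear estimates are known for integral distances from a ball~\cite{Fe, PPR} and, near a ball, in H\"older norms~\cite{GO}. We are not aware of an earlier statement of Theorem~\ref{MAIN-2} in all dimensions.

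\medskip

The optimal exponents were left as an open problem in~\cite{DPV}. Since $|\pa\om|$ enters our proof through only one inequality, we can add the following complement. It is not used in the proof of Theorem~\ref{MAIN}.

\begin{thm}\label{MAIN-3}
If $C$ is allowed to depend on $\|u\|_{C^2(\pa\om)}$, then Theorem~\ref{MAIN} holds with $\ve^{N/(N-1)}$ in place of~$\ve$. In both versions, the exponents in \eqref{eq:inclusion} and~\eqref{eq:integral} are optimal.
\end{thm}

We make no claim of optimality for~\eqref{eq:radii}, and we do not treat the variants for rough sets $\om$ which are also given in~\cite{DPV}.

\subsection{Organization of the paper}

Section~\ref{sec:notation} fixes the notation and lists some standard facts, and Section~\ref{sec:identities} contains two integral identities. Theorems~\ref{MAIN-2}, \ref{MAIN} and~\ref{MAIN-3} are proved in Sections~\ref{sec:radii}, \ref{sec:main} and~\ref{sec:optimal}, respectively.

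\section{Notation and elementary facts}\label{sec:notation}

We set $\de(x):=\dist(x,\Ga)$. The letter $C$ denotes positive constants, which may change from line to line and depend only on the parameters allowed in the theorem being proved. As in~\cite{DPV}, functions in $C^2(\ol D)$ are restrictions of functions in $C^2(\RR^N)$. By Schauder theory \cite[Theorem~6.14]{GT}, problem~\eqref{eq:torsion} has a unique solution $v\in C^2(\ol\Om)$.

Let $B:=B_t(x_0)$, $p\in\pa B$ and $w\in C^1(\ol B)$. If $\De w=1$ and $w\le0$ in $B$, the maximum principle gives $w\le(|x-x_0|^2-t^2)/(2N)$. Hence
\begin{equation}\label{eq:paraboloid}
-w(x_0)\ge\frac{t^2}{2N},\qquad\text{and}\qquad w_\nu(p)\ge\frac tN\quad\text{if } w(p)=0.
\end{equation}
If instead $w$ is harmonic and $w\le w(p)$ in $B$, Harnack's inequality for $w(p)-w$ gives
\[
w(p)-w(p-s\nu)\ge\frac{t^{N-2}\,s}{(2t-s)^{N-1}}\,\big(w(p)-w(x_0)\big)\qquad\text{for }0<s<t,
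\]
where $\nu=(p-x_0)/t$. Dividing by $s$ and letting $s\to0$, we obtain Hopf's lemma in the form
\begin{equation}\label{eq:hopf}
w(p)-w(x_0)\le2^{N-1}\,t\,w_\nu(p).
\end{equation}

Now fix $x_0\in\Om$. The divergence theorem for the field $x-x_0$ shows that
\begin{equation}\label{eq:volumes}
N|\Om|\le d\,|\Ga|\qquad\text{and}\qquad N|\om|\le d\,|\pa\om|.
\end{equation}
We also have $(|x-x_0|^2-d^2)/(2N)\le v\le0$ by the maximum principle, and $\int_\Ga v_\nu\,dS=|\Om|$. Together with \eqref{eq:sphere}, \eqref{eq:paraboloid} and~\eqref{eq:volumes}, this gives
\begin{equation}\label{eq:v}
\frac{\de^2}{2N}\le-v\le\frac{d^2}{2N}\quad\text{in }\Om
\qquad\text{and}\qquad
\frac rN\le\min_\Ga v_\nu\le\frac{|\Om|}{|\Ga|}\le\frac dN.
\end{equation}
In particular, $|\Ga|\le C$.

\section{Integral identities}\label{sec:identities}

In this section and in the next one we work in the setting of Theorem~\ref{MAIN-2}, and we place the origin at~$y$. We define
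\[
h(x):=\frac{|x|^2}{2N}-v(x)\qquad\text{and}\qquad I:=\int_\Om(-v)\,|\na^2h|^2\,dx.
\]
Thus $h$ is harmonic in $\Om$, $\na h(0)=0$ and $\int_\Ga h_\nu\,dS=0$.

\begin{lem}\label{lem:identities}
We have
\[
\int_\Ga v_\nu|\na h|^2\,dS=\int_\Ga(h-v_\nu^2)\,h_\nu\,dS
\qquad\text{and}\qquad
2I=-\int_\Ga v_\nu^2\,h_\nu\,dS.
\]
\end{lem}

\begin{proof}
Since $h$ is harmonic, the Rellich-type field
\[
X:=|\na h|^2\,x+2\,(h-x\cdot\na h)\,\na h
\]
has divergence $N|\na h|^2$. On $\Ga$ we have $|x|^2=2Nh$, and therefore
\[
v_\nu^2=\Big|\frac xN-\na h\Big|^2=\frac2N\,(h-x\cdot\na h)+|\na h|^2.
\]
As $x\cdot\nu=N(h_\nu+v_\nu)$, it follows that $X\cdot\nu=N(v_\nu|\na h|^2+v_\nu^2h_\nu)$ on $\Ga$. Hence
\begin{equation}\label{eq:rellich}
\int_\Ga\big(v_\nu|\na h|^2+v_\nu^2h_\nu\big)\,dS=\int_\Om|\na h|^2\,dx=\int_\Ga h\,h_\nu\,dS,
\end{equation}
which is the first identity. Since $\De|\na h|^2=2|\na^2h|^2$, Green's identity for $v$ and $|\na h|^2$ reads
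\[
\int_\Ga v_\nu|\na h|^2\,dS=\int_\Om|\na h|^2\,dx+2I.
\]
Comparing this with~\eqref{eq:rellich}, we obtain the second identity.
\end{proof}

\section{Estimates on the radii and proof of Theorem~\ref{MAIN-2}}\label{sec:radii}

Let $p$ and $q$ be points of $\Ga$ at which $|x|$ attains its maximum $R_e$ and its minimum $R_i$, respectively. Then $B_{R_i}(0)\subset\Om\subset B_{R_e}(0)$, so that $\nu(p)=p/R_e$, $\nu(q)=q/R_i$ and $r\le R_e\le d$. Since $h=|x|^2/(2N)$ on $\Ga$, the maximum of $h$ in $\ol\Om$ is attained at $p$ and its minimum at~$q$. Consequently,
\begin{equation}\label{eq:pq}
0\le h_\nu(p)\le\frac{R_e}N-c+\eta,\qquad\quad
0\le-h_\nu(q)\le c+\eta-\frac{R_i}N,
\end{equation}
and
\begin{equation}\label{eq:m}
m:=h(p)-h(q)=\frac{R_e^2-R_i^2}{2N}\ge\frac r{2N}\,(R_e-R_i).
\end{equation}
By~\eqref{eq:pq}, $R_e\ge N(c-\eta)$ and $R_i\le N(c+\eta)$. Thus Theorem~\ref{MAIN-2} reduces to the estimate
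\begin{equation}\label{eq:goal}
R_e-R_i\le C\eta.
\end{equation}

As $R_e\le d$, we may suppose that $\eta\le1$. Then, by~\eqref{eq:v}, both $|c|$ and $|v_\nu|$ are at most $L:=d/N+2$, and $|\na v|\le L$ in $\Om$ because $\na v$ is harmonic. Since $v$ is minimal at the origin and $\Om$ contains a ball of radius $r$, we deduce from~\eqref{eq:v} that $r^2/(2N)\le-v(0)\le L\,\de(0)$. Hence the origin belongs to
\[
E:=\{x\in\Om:\ \de(x)\ge t\},\qquad\text{where}\quad t:=\min\left\{\frac r{2^{N+1}},\ \frac{r^2}{2NL}\right\}.
\]
By~\eqref{eq:sphere}, $E$ also contains $\xi-t\nu(\xi)$ for every $\xi\in\Ga$.

\begin{lem}\label{lem:interior}
We have $\max_Eh-\min_Eh\le C\sqrt I$.
\end{lem}

\begin{proof}
We first check that $E$ is connected. Let $x\in\Om$ with $\de(x)\le t$, and let $\xi\in\Ga$ be a nearest point to~$x$. Then $x=\xi-\de(x)\nu(\xi)$ and, since $t<r$,
\[
\ol{B_{\de(x)}(x)}\setminus\{\xi\}\subset B_r\big(\xi-r\nu(\xi)\big)\subset\Om.
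\]
So $\xi$ is unique, and hence depends continuously on $x$. Sending each such $x$ to $\xi-t\nu(\xi)$ and fixing the points of $E$, we obtain a continuous map of the connected set $\Om$ onto~$E$.

Next, take a grid of closed cubes of diameter $t/2$ and let $Q\subset\Om$ be the union of those which meet~$E$. The set $Q$ is connected and consists of at most $C$ cubes, so any two of its points are joined in $Q$ by a polygonal path of length at most~$C$.

If $x\in Q$, then $\de\ge t/4$ in $B_{t/4}(x)$. The mean value property of $\na^2h$ and~\eqref{eq:v} give
\[
|\na^2h(x)|^2\le C\int_{B_{t/4}(x)}|\na^2h|^2\le CI.
\]
Integrating along paths from the origin, where $\na h$ vanishes, we get $|\na h|\le C\sqrt I$ in~$Q$. A second integration proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN-2}]
The points $p':=p-t\nu(p)$ and $q':=q-t\nu(q)$ lie in $E$. We apply~\eqref{eq:hopf} to $h$ in $B_t(p')$ and to $-h$ in $B_t(q')$, and add the results. Using $2^{N-1}t\le r/4$, \eqref{eq:pq} and~\eqref{eq:m}, we find
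\[
m-\big(h(p')-h(q')\big)\le\frac r4\,\big(h_\nu(p)-h_\nu(q)\big)
\le\frac r4\left(\frac{R_e-R_i}N+2\eta\right)\le\frac m2+\frac{r\eta}2.
\]
Thus, by Lemma~\ref{lem:interior},
\begin{equation}\label{eq:mI}
m\le C\sqrt I+r\eta.
\end{equation}

To estimate $I$, set $A:=\int_\Ga|h_\nu|\,dS$. Recall that $\int_\Ga h_\nu\,dS=0$, and note that $|c^2-v_\nu^2|\le2L\eta$ on~$\Ga$. By the Cauchy--Schwarz inequality, \eqref{eq:v} and the first identity in Lemma~\ref{lem:identities},
\[
\frac{r\,A^2}{N|\Ga|}\le\int_\Ga v_\nu|\na h|^2\,dS=\int_\Ga\big(h-h(q)+c^2-v_\nu^2\big)\,h_\nu\,dS\le(m+2L\eta)\,A.
\]
So $A\le C(m+\eta)$, and the second identity gives
\[
2I=\int_\Ga(c^2-v_\nu^2)\,h_\nu\,dS\le2L\eta A\le C\eta\,(m+\eta).
\]
Inserting this into~\eqref{eq:mI}, we get
\[
m\le C\sqrt{\eta\,(m+\eta)}+r\eta\le\frac m2+C\eta.
\]
Hence $m\le C\eta$, and \eqref{eq:goal} follows from~\eqref{eq:m}.
\end{proof}

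\section{Filling in the unknown region and proof of Theorem~\ref{MAIN}}\label{sec:main}

We now return to problem~\eqref{eq:problem}.

\begin{lem}\label{lem:filling}
Under the assumptions of Theorem~\ref{MAIN},
\[
\frac rN\le c\le C\qquad\text{and}\qquad\max_\Ga|v_\nu-c|\le C\ve.
\]
\end{lem}

\begin{proof}
By the maximum principle $u\le0$ in $D$, so $c\ge r/N$ by \eqref{eq:sphere} and~\eqref{eq:paraboloid}.

Every $x\in\Om$ with $\de(x)<2r$ lies in the ball~\eqref{eq:sphere} attached to a nearest point of~$\Ga$, and hence in $D$. Therefore the collar $T:=\{x\in\Om:\ \de(x)<r\}$ is at distance at least $r$ from~$\ol\om$. Let $\Phi_x$ be the fundamental solution of $\De$ with pole at $x$, and set
\[
W(x):=\int_{\pa\om}\big(u\,\pa_\nu\Phi_x-u_\nu\,\Phi_x\big)\,dS-\int_\om\Phi_x(\xi)\,d\xi\qquad\text{for }x\notin\ol\om.
\]
For $x\in\ol T$ we have $|\Phi_x|+|\na\Phi_x|\le C$ on $\ol\om$. Recalling~\eqref{eq:volumes}, we obtain
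\begin{equation}\label{eq:hole}
\max_{\ol T}|W|+|\om|+\left|\int_{\pa\om}u\,\nu\,dS\right|\le C\,|\pa\om|.
\end{equation}

Green's representation formula for $u$ in $D$ reads
\[
u(x)-W(x)=\int_\Om\Phi_x(\xi)\,d\xi-c\int_\Ga\Phi_x\,dS\qquad\text{for }x\in D.
\]
The right-hand side is defined in all of $\Om$, where its Laplacian equals~$1$. So $u-W-v$ extends to a harmonic function in $\Om$, with boundary values $-W$ on~$\Ga$. By the maximum principle and~\eqref{eq:hole}, $|u-v|\le C|\pa\om|$ in~$\ol T$. The maximum principle in $D$ also gives $|u-v|\le K+d^2/(2N)$. Altogether,
\[
|u-v|\le C\ve\quad\text{in }\ol T.
\]

Let $w$ be either $u$ or $v$. For $x\in\pa T\setminus\Ga$ we have $B_r(x)\subset D$, and so $-w(x)\ge r^2/(2N)$ by~\eqref{eq:paraboloid}. Since $u=v=0$ on $\Ga$, the inequality
\[
|u-v|\le C\ve\,(-w)
\]
holds on $\pa T$. It then holds in $T$, because $u-v$ is harmonic and $-w$ is superharmonic. Both sides vanish on $\Ga$, and comparing normal derivatives we get $|c-v_\nu|\le C\ve\,w_\nu$ on~$\Ga$.

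The choice $w=v$ gives $c\le C\min_\Ga v_\nu\le C$, by~\eqref{eq:v}. The choice $w=u$ then gives $|c-v_\nu|\le C\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
By Lemma~\ref{lem:filling} and Theorem~\ref{MAIN-2}, the inclusions~\eqref{eq:inclusion} hold with a point $y\in\Om$ in place of~$z$. To move the center, we write
\[
|D|\,(z-y)=\int_\Om(x-y)\,dx-\left\{\int_\om(x-y)\,dx+N\int_{\pa\om}u\,\nu\,dS\right\}.
\]
The first integral has norm at most $C\ve$, because $x-y$ has zero mean on $B_{Nc}(y)$, while $c\le C$ and $|\Om\triangle B_{Nc}(y)|\le C\ve$. The term in braces has norm at most $C|\pa\om|$, by~\eqref{eq:hole}. Its norm is also at most $C$, since $\int_{\pa\om}u\,\nu\,dS=\int_D\na u\,dx$ and $|\na u|\le\max\{c,K\}$ in $D$ by the maximum principle. As $|D|\ge|B_r|$, we conclude that $|z-y|\le C\ve$, which proves~\eqref{eq:inclusion}.

It follows from~\eqref{eq:inclusion} that
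\[
\big||x-z|-Nc\big|\le C\ve\quad\text{for }x\in\Ga
\qquad\text{and}\qquad
|\Om\triangle B_{Nc}(z)|\le C\ve.
\]
Since $|\Ga|\le C$ and $Nc\ge r$, this gives~\eqref{eq:integral}. If $z\in\Om$, it also gives~\eqref{eq:radii}, with $\rho_i:=\min_{x\in\Ga}|x-z|$ and $\rho_e:=\max_{x\in\Ga}|x-z|$.
\end{proof}

\section{Optimal exponents and proof of Theorem~\ref{MAIN-3}}\label{sec:optimal}

The next lemma is a special case of the classical isoperimetric inequality for Jacobians (see e.g.~\cite{Mu}). We include the standard proof.

\begin{lem}\label{lem:flux}
If $f$ is of class $C^1$ in a neighborhood of $\ol\om$ and $1\le j\le N$, then
\[
\left|\int_{\pa\om}f\,\nu_j\,dS\right|\le C_N\,|\pa\om|^{\frac N{N-1}}\max_{\pa\om}|\na f|,
\]
where $C_N$ depends only on $N$.
\end{lem}

\begin{proof}
We may take $j=1$ and, by approximation and homogeneity, suppose that $f$ is smooth with $|\na f|\le1$ on~$\pa\om$. Let $F:=(f,x_2,\dots,x_N)$, so that $\det\na F=\pa_1f$. Let $\theta(\xi)$ be the sum of the signs of $\det\na F$ over $\om\cap F^{-1}(\xi)$. By the area formula, $\theta$ is an integer-valued function in $L^1(\RR^N)$ with $\int\theta=\int_\om\pa_1f$. For $\psi\in C^1_c(\RR^N,\RR^N)$ with $|\psi|\le1$, the area formula, Piola's identity and the divergence theorem give
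\[
\int_{\RR^N}\theta\,\dv\psi=\int_\om(\dv\psi)(F)\,\det\na F=\int_\om\dv\big((\adj\na F)\,\psi(F)\big)\le C_N|\pa\om|.
\]
Thus $\theta$ has total variation at most $C_N|\pa\om|$. Since $\theta$ takes integer values, the Sobolev inequality in $BV(\RR^N)$ yields
\[
\left|\int_{\pa\om}f\,\nu_1\,dS\right|=\left|\int_{\RR^N}\theta\,\right|\le\int_{\RR^N}|\theta|^{\frac N{N-1}}\le C_N|\pa\om|^{\frac N{N-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN-3}]
We apply Lemma~\ref{lem:flux} to the first coordinate function, to $u$, and to $u\,\pa_j\Phi_x-\Phi_x\,\pa_ju$ for $x\in\ol T$. This gives~\eqref{eq:hole} with right-hand side $C|\pa\om|^{N/(N-1)}$, where $C$ now depends on $\|u\|_{C^2(\pa\om)}$. The rest of Section~\ref{sec:main} applies unchanged, with $|\pa\om|$ and $\ve$ raised to the power $N/(N-1)$.

For optimality, take $\Om:=B_1(0)$, $\om:=B_s(0)$ with $0<s<1/4$, $r:=1/4$, and
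\[
u(x):=\frac{|x|^2-1}{2N}-\lambda\int_{|x|}^1\sigma^{1-N}\,d\sigma,\qquad0<\lambda<1.
\]
Then \eqref{eq:problem} holds with $c=1/N+\lambda$, and $z=0$. So $Nc$ exceeds the radius of $\Om$ by $N\lambda$, and the two quantities in~\eqref{eq:integral} are comparable to $\lambda^2$ and~$\lambda$. As $s\to0$, the choice $\lambda:=s^{N-1}$ keeps $K$ bounded and is comparable to~$\ve$. The choice $\lambda:=s^N$ keeps $\|u\|_{C^2(\pa\om)}$ bounded and is comparable to~$\ve^{N/(N-1)}$.
\end{proof}

\begin{thebibliography}{BNST}

\bibitem[ABR]{ABR} A. Aftalion, J. Busca and W. Reichel, \emph{Approximate radial symmetry for overdetermined boundary value problems}, Adv. Differential Equations \textbf{4} (1999), 907--932.

\bibitem[BNST]{BNST} B. Brandolini, C. Nitsch, P. Salani and C. Trombetti, \emph{On the stability of the Serrin problem}, J. Differential Equations \textbf{245} (2008), 1566--1583.

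\bibitem[CPY]{CPY} L. Cavallina, G. Poggesi and T. Yachimura, \emph{Quantitative stability estimates for a two-phase Serrin-type overdetermined problem}, Nonlinear Anal. \textbf{222} (2022); arXiv:2107.05889.

\bibitem[CM]{CM} G. Ciraolo and R. Magnanini, \emph{A note on Serrin's overdetermined problem}, Kodai Math. J. \textbf{37} (2014), 728--736.

\bibitem[CMV]{CMV} G. Ciraolo, R. Magnanini and V. Vespri, \emph{H\"older stability for Serrin's overdetermined problem}, Ann. Mat. Pura Appl. \textbf{195} (2016), 1333--1345.

\bibitem[DPV]{DPV} S. Dipierro, G. Poggesi and E. Valdinoci, \emph{A Serrin-type problem with partial knowledge of the domain}, Nonlinear Anal. \textbf{208} (2021), 112330; arXiv:2005.04859.

\bibitem[Fe]{Fe} W. M. Feldman, \emph{Stability of Serrin's problem and dynamic stability of a model for contact angle motion}, SIAM J. Math. Anal. \textbf{50} (2018), 3303--3326.

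\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem[GO]{GO} A. Gilsbach and M. Onodera, \emph{Linear stability estimates for Serrin's problem via a modified implicit function theorem}, Calc. Var. Partial Differential Equations \textbf{60} (2021), Paper No.~241.

\bibitem[MP1]{MP1} R. Magnanini and G. Poggesi, \emph{Serrin's problem and Alexandrov's Soap Bubble Theorem: enhanced stability via integral identities}, Indiana Univ. Math. J. \textbf{69} (2020), 1181--1205.

\bibitem[MP2]{MP2} R. Magnanini and G. Poggesi, \emph{Nearly optimal stability for Serrin's problem and the Soap Bubble theorem}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No.~35.

\bibitem[MP3]{MP3} R. Magnanini and G. Poggesi, \emph{Interpolating estimates with applications to some quantitative symmetry results}, Math. Eng. \textbf{5} (2023); arXiv:2109.02876.

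\bibitem[Mu]{Mu} S. M\"uller, \emph{Higher integrability of determinants and weak convergence in $L^1$}, J. Reine Angew. Math. \textbf{412} (1990), 20--34.

\bibitem[PPR]{PPR} F. Pacella, G. Poggesi and A. Roncoroni, \emph{Optimal quantitative stability for a Serrin-type problem in convex cones}, arXiv:2309.02128.

\bibitem[PS]{PS} L. E. Payne and P. W. Schaefer, \emph{Duality theorems in some overdetermined boundary value problems}, Math. Methods Appl. Sci. \textbf{11} (1989), 805--819.

\bibitem[Se]{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\bibitem[Vo]{Vo} A. L. Vogel, \emph{Symmetry and regularity for general regions having a solution to certain overdetermined boundary value problems}, Atti Sem. Mat. Fis. Univ. Modena \textbf{40} (1992), 443--484.

\bibitem[We]{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. \textbf{43} (1971), 319--320.

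\end{thebibliography}

\end{document}
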